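\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\st}{{}^*\!}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\title{\bf Structure of Linear Groups over Left Noetherian Rings: Failure of the Sandwich Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent
{\bf Abstract.} Suslin's normality theorem and the sandwich classification do not extend to left Noetherian rings. For every finite field $k$ and every $d\geq 2$ we construct a left Noetherian domain $R$ over $k$, of left Krull dimension $d$, such that for $n\geq 3$ each of these statements holds in $GL_n(R)$ if and only if $n\geq d+2$. Thus the stable range of Bass and Stafford is sharp in every dimension. Over an infinite field, by contrast, $E_n(R)$ is normal for all left Noetherian algebras $R$ and all $n\geq 3$.\\[2mm]
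{\bf 2020 Mathematics Subject Classification:} 20G35, 20H25, 19B14, 16P40\\[2mm]
{\bf Keywords:} elementary subgroup, E-normal subgroups, sandwich classification, Noetherian rings, additive polynomials

\section{Introduction}
Let $R$ be a ring and $n\geq 3$. The \emph{sandwich classification} holds in $GL_n(R)$ if every subgroup $H$ satisfies
\begin{equation}\label{sct}
H\text{ is normalized by }E_n(R)\ \Leftrightarrow\ \exists!\text{ ideal }I:\ E_n(R,I)\subseteq H\subseteq C_n(R,I).
\end{equation}
Our main result (Theorem \ref{main}) is as follows. \emph{For every finite field $k$ and every $d\geq 2$ there is a left Noetherian domain $R$ over $k$, of left Krull dimension $d$, such that for all $n\geq 3$}
\begin{equation}\label{result}
\eqref{sct}\text{ holds}\ \Leftrightarrow\ E_n(R)\text{ is normal in }GL_n(R)\ \Leftrightarrow\ n\geq d+2.
\end{equation}

Bass \cite{bass} proved \eqref{sct} and the normality of $E_n(R)$ whenever $n\geq 3$ exceeds the stable rank of $R$. By Stafford \cite{stafford} (see also \cite[Chapters 6 and 11]{mr}), a one-sided Noetherian ring of Krull dimension $d$ has stable rank at most $d+1$. So both statements hold for $n\geq d+2$.

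Much of the later structure theory consists in removing such dimension conditions. Wilson, Golubchik and Suslin did this for commutative rings \cite{wilson,golubchik73,suslin}, and the results extend to almost commutative rings \cite{vaserstein}. For hyperbolic unitary groups it was done by Bak and Vavilov \cite{bak-vavilov} and by Preusser \cite{preusser}, whose classification covers quasi-finite rings. The work closest to ours is that of Golubchik \cite{golubchik95}, who proved both statements for all $n\geq 3$ over weakly Noetherian algebras over an \emph{infinite} field. Some hypothesis on $R$ is needed, by the examples of Gerasimov \cite{gerasimov}, but these come from free products and are far from Noetherian.

By \eqref{result}, the ascending chain condition on left ideals gives nothing beyond the stable range. Together with a one-sided version of Golubchik's normality theorem, this yields a dichotomy (Corollary \ref{dichotomy}): \emph{for a field $K$ and $n\geq 3$, the group $E_n(R)$ is normal in $GL_n(R)$ for all left Noetherian $K$-algebras $R$ if and only if $K$ is infinite.} The implication of \eqref{sct} that we disprove is $\Leftarrow$, that is, the standard commutator formula. The construction controls only left ideals, and we do not settle the case of rings that are Noetherian on both sides.

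Section 2 fixes notation. Section 3 treats linear equations over rings of additive polynomials. In section 4 we define an invariant of matrices over such rings. Section 5 contains the construction of $R$, the proof of \eqref{result} and a consequence for unitary groups. Infinite ground fields are treated in section 6.

\section{Notation}
Rings are associative with $1$, and ideals are two-sided unless a side is named. We write $[g,h]=ghg^{-1}h^{-1}$. The standard columns are $e_1,\dots,e_n$, and $t_{ij}(a)=1+e_iae_j^t$ for $i\neq j$. For an ideal $I$ of $R$, the $t_{ij}(a)$ with $a\in I$ generate the group $E_n(I)$, whose normal closure in $E_n(R)$ is $E_n(R,I)$. The kernel of $GL_n(R)\to GL_n(R/I)$ is $GL_n(R,I)$, and the preimage of the center is $C_n(R,I)$.

In sections 3--5, $k$ is the field with $q$ elements and $\bar k$ is its algebraic closure. A commutative $k$-algebra is \emph{perfect} if $b\mapsto b^q$ is bijective. The \emph{perfection} of a commutative $k$-algebra is its direct limit along this map. Perfection changes neither the topological space of a scheme nor its \'etale cohomology, and we suppress it from the notation for schemes.

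We fix a nonprincipal ultrafilter on $\mathbb{N}$. ``For almost all $\nu$'' means for all $\nu$ in some member of the ultrafilter. The ultrapower of a ring $Q$ is denoted by $\st Q$, and $(a_\nu)$ is a sequence representing $a\in\st Q$.

\section{Rings of additive polynomials}
\begin{Definition}
Let $B$ be a perfect $k$-algebra. Let $\hat A(B)$ be the ring of series $\sum_{i\leq m}b_iF^i$ with $b_i\in B$ and $Fb=b^qF$. Let $A(B)=B[F,F^{-1}]$ be the subring of finite sums. A nonzero element is \emph{monic} if its highest nonzero coefficient is a unit.
\end{Definition}
The field $k$ is central, and monic elements are invertible in $\hat A(B)$. An element $a=\sum b_iF^i$ of $A(B)$ acts $k$-linearly on every perfect $B$-algebra by $a(w)=\sum b_iw^{q^i}$. Matrices over $A(B)$ act on columns accordingly.

\begin{Definition}
For a matrix $M$ over $A(B)$ with $m$ columns, $Z(M)$ is the closed subset of $\Spec B[w_1,\dots,w_m]$ defined by $M(w)=0$. We describe such sets by their geometric points $(x,w)$, where $x\colon B\to\Omega$ is a homomorphism to an algebraically closed field and $w\in\Omega^m$.
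\end{Definition}

In the rest of this section, $L\supseteq k$ is an infinite perfect field, $B$ is the perfection of a finitely generated reduced $L$-algebra $B'$, and $A=A(B)$. The spaces $Z(M)$ are then Noetherian. Lemmas \ref{image} and \ref{null} are elementary instances of the Riemann--Hilbert correspondence of B\"ockle--Pink and Bhatt--Lurie (see \cite{bl}). We prove them directly.

\begin{Lemma}\label{ore}
Let $a,b\in A$ with $b$ monic. There are $s,s'\in A$ with $s$ monic and $sa=s'b$ such that, for every $x\colon B\to\Omega$, the kernel of $s$ on $\Omega$ is $a(\ker b)$.
\end{Lemma}
\begin{proof}
After multiplying $a$ and $b$ on the left by monic monomials, we may assume that they lie in $B[F]$ and that $b$ has highest coefficient $1$. Let $\chi(t)$ be the characteristic polynomial of multiplication by $a(w)$ on the free $B$-module $B[w]/(b(w))$. At each $x$ it equals $\prod_{v\in a(\ker b)}(t-v)^{q^j}$ for some $j$. Since $a(\ker b)$ is a finite $k$-subspace of $\Omega$, this polynomial involves only monomials $t^{q^i}$. As $B$ is reduced, $\chi(t)=s(t)$ for a monic $s\in B[F]$, and $s$ has the required kernels.

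Write $sa=s'b+\rho$ in $B[F]$ with $\deg\rho<\deg b$. By Cayley--Hamilton, $b(w)$ divides $(sa)(w)$. Hence it divides $\rho(w)$, and so $\rho=0$.
\end{proof}

\begin{Lemma}\label{image}
Let $b\in A^m$ be a column with $b_m$ monic. For every $x\colon B\to\Omega$, the set of common zeros in $\Omega^m$ of all rows $\rho$ over $A$ with $\rho b=0$ is $b(\Omega)$.
\end{Lemma}
\begin{proof}
These rows vanish on $b(\Omega)$. Let $z\notin b(\Omega)$. Since $b_m$ is surjective on $\Omega$, we may assume $z_m=0$. As $L$ is infinite and $\ker b_m$ is finite, there are $\gamma_i\in L$ with $\sum_{i<m}\gamma_i(z_i-b_i(u))\neq 0$ for all $u\in\ker b_m$. Apply Lemma \ref{ore} to $\sum_{i<m}\gamma_ib_i$ and $b_m$. The row $(s\gamma_1,\dots,s\gamma_{m-1},-s')$ annihilates $b$ and does not vanish at $z$.
\end{proof}

\begin{Lemma}\label{null}
Let $b\in A^m$ be a column with $b_m$ monic, and let $c\in A$. If $Z(b)\subseteq Z(c)$, then $c\in\sum Ab_i$.
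\end{Lemma}
\begin{proof}
The left ideal $\mathfrak a=\{a\in A\mid ac\in\sum Ab_i\}$ contains a monic element by Lemma \ref{ore}. Suppose that $\mathfrak a\neq A$. Every element of $A$ is carried into $B'[F]$ by left multiplication with a power of $F$. Hence $M=B'[F]/(\mathfrak a\cap B'[F])$ is a nonzero finitely generated $B'$-module. It embeds in $A/\mathfrak a$, so $F$ acts injectively on it.

Let $\pp$ be minimal in the support of $M$, with residue field $K$. The formula $F(z/s)=Fz/s^q$ extends $F$ to $M_\pp$. The extension is injective, since $tFz=0$ implies $F(tz)=0$. As $M_\pp$ has finite length, $F^j(\pp M_\pp)\subseteq\pp^{q^j}M_\pp=0$ for large $j$. Therefore $\pp M_\pp=0$ and
\[M_\pp=K\otimes_{B'}M=K[F]/K[F]\beta,\]
where $\beta\neq0$ generates the left ideal spanned by the image of $\mathfrak a\cap B'[F]$. Since $F$ is injective on this nonzero module, $\beta$ is not a monomial. So $\beta$ has a root $w\neq 0$ in an algebraic closure $\Omega$ of $K$, and all of $\mathfrak a$ vanishes at $w$.

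It follows that $(w,0,\dots,0)^t$ is a zero of every row annihilating $(c,b_1,\dots,b_m)^t$. By Lemma \ref{image} there is a $u\in\Omega$ with $c(u)=w$ and $b(u)=0$. This contradicts $Z(b)\subseteq Z(c)$.
\end{proof}

\section{A cohomological invariant}
Topological obstructions in nonstable $K_1$ are familiar over the real numbers, see for example \cite{vdk}. Here we use one in characteristic $p$.

Fix $n\geq 3$ and $\zeta\in\bar k\setminus k$. Let $L$ be the perfection of a purely transcendental extension of $\bar k$ whose variables include $f,a_2,\dots,a_n$. Let $B=B^{(n)}(L)$ be the perfection of
\[L[x_2,\dots,x_n]\Big/\Big(\prod_{i=2}^n(x_i-a_i)(x_i-\zeta)\Big).\]
Put $A=A(B)$ and $X=\Spec B$. Thus $X$ is the boundary of a cube in $\Aff_L^{n-1}$, and $\dim X=n-2$.

Fix a prime $\ell$ not dividing $q(q-1)$. We write $H^*$ for \'etale cohomology of schemes and pairs with coefficients $\Z/\ell\cong\mu_\ell$, and $(u)\in H^1$ for the Kummer class of a unit $u$. We use homotopy invariance, excision, products and the Thom isomorphism for a trivial vector bundle; see \cite{milne}. Put
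\[Y=X\times(\Aff^n\setminus 0),\qquad \Sigma=X\times(k^n\setminus 0),\qquad W=H^{2n-1}(Y,\Sigma).\]
Since $H^{2n-2}(Y)=H^{2n-2}(X)$, the kernel of $W\to H^{2n-1}(Y)$ is
\[W_0=\{\text{functions }k^n\setminus 0\to H^{2n-2}(X)\}/\{\text{constant functions}\}.\]
A generator of $H^{2n-1}(\Aff^n_{\bar k}\setminus 0)\cong\Z/\ell$ lifts uniquely to a class relative to the finite set $k^n\setminus 0$. Let $\xi\in W$ be the pullback of this class. The group $SL_n(k)$ is perfect, so it fixes $\xi$.

The group $GL_n(A)$ acts on $X\times\Aff^n$ by automorphisms over $X$ that fix the zero section. Hence it acts on $Y$.

\begin{Definition}
Let $G_0$ be the group of all $\gamma\in E_n(A)$ that fix every vector of $k^n\subseteq B^n$. For $\gamma\in G_0$ put $\varphi(\gamma)=\gamma^*\xi-\xi\in W$.
\end{Definition}

\begin{Lemma}\label{phi}
\begin{enumerate}[(1)]
\item $\varphi$ is a homomorphism $G_0\to W_0$, and $\varphi(\epsilon^{-1}\gamma\epsilon)=\epsilon^*\varphi(\gamma)$ for all $\epsilon\in SL_n(k)$.
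\item Let $\tilde B$ be the perfection of $B[t]$. If $\gamma(t)\in E_n(A(\tilde B))$ fixes every vector of $k^n$, then $\varphi(\gamma(0))=\varphi(\gamma(1))$. In particular $\varphi(t_{ij}(a))=0$ whenever $a(1)=0$.
\item No subgroup of order $\ell$ in $W_0$ is stable under $SL_n(k)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The homotopies $t_{ij}(ta)$ show that $E_n(A)$ acts trivially on $H^*(Y)$. So $\varphi$ takes values in $W_0$. The group $G_0$ acts trivially on $\Sigma$, hence on $W_0$, and (1) follows. Statement (2) is homotopy invariance for the pair $(Y,\Sigma)$; for its last assertion take $\gamma(t)=t_{ij}(ta)$.

Being perfect, $SL_n(k)$ fixes any stable subgroup of order $\ell$ pointwise. If a function $u$ represents a fixed class, then $\epsilon\mapsto\epsilon^*u-u$ is a homomorphism from $SL_n(k)$ to the constant functions, so it vanishes. Since $SL_n(k)$ is transitive on $k^n\setminus 0$, the function $u$ is constant. This proves (3).
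\end{proof}

The elements $x_i^q-x_i$ have no common zero on $X$. Choose $u_i\in B$ with $\sum u_i(x_i^q-x_i)=1$, and put
\begin{equation}\label{g}
h=\prod_{i=2}^n t_{1i}\big(u_i(F-1)\big)\prod_{i=2}^n t_{i1}(-x_i),\qquad \Delta=\operatorname{diag}(f^{q-1},1,\dots,1),\qquad g=h^{-1}\Delta h.
\end{equation}

\begin{Lemma}\label{nonzero}
We have $g\in G_0$ and $\varphi(g)\neq 0$.
\end{Lemma}
\begin{proof}
Since $f^{q-1}=FfF^{-1}f^{-1}$, Whitehead's lemma gives $\Delta\in E_n(A)$. For $\kappa\in k^n$ we have $(F-1)(\kappa_i-\kappa_1x_i)=-\kappa_1(x_i^q-x_i)$. Therefore
\begin{equation}\label{hk}
h(\kappa)=(0,\ \kappa_2-\kappa_1x_2,\ \dots,\ \kappa_n-\kappa_1x_n)^t.
\end{equation}
These vectors are fixed by $\Delta$, so $g\in G_0$.

Let $z_1,\dots,z_n$ be the coordinates of $\Aff^n$, and let $Y^\circ\subseteq Y$ be the open set where $(z_2,\dots,z_n)\neq 0$. The Thom class in $H^{2n-2}(\Aff_{\bar k}^{n-1},\Aff_{\bar k}^{n-1}\setminus 0)$ is the coboundary of a generator $\eta$ of $H^{2n-3}(\Aff_{\bar k}^{n-1}\setminus 0)$. Let $\theta\in H^{2n-2}(Y,Y^\circ)$ be the pullback of the Thom class under $(z_2,\dots,z_n)$. By excision, $H^*(Y,Y^\circ)$ can be computed on the open set $z_1\neq 0$. So we can define
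\[\xi^\circ=(z_1)\cup\theta\in H^{2n-1}(Y,Y^\circ),\qquad\text{and then}\qquad \Delta^*\xi^\circ=\xi^\circ+(q-1)\,(f)\cup\theta.\]
The analogous class over $\bar k$ generates the relative group by the Thom isomorphism. It maps to a generator of $H^{2n-1}(\Aff^n_{\bar k}\setminus 0)$, because $\Aff_{\bar k}^{n-1}\setminus 0$ has no cohomology in degrees $2n-2$ and $2n-1$. After rescaling $\xi$, we may therefore assume that $\xi$ and $\xi^\circ$ have the same image in $H^{2n-1}(Y)$.

By \eqref{hk}, $h$ is a map of pairs $(Y,\Sigma)\to(Y,Y^\circ)$. It acts trivially on $H^*(Y)$, so $h^*\xi^\circ-\xi$ lies in $W_0$ and is fixed by $g$. From $hg=\Delta h$ we obtain
\[\varphi(g)=g^*h^*\xi^\circ-h^*\xi^\circ=h^*(\Delta^*\xi^\circ-\xi^\circ)=(q-1)\,(f)\cup h^*\theta.\]
Up to the unit $\pm(q-1)$, this class is represented by the function
\[\kappa\mapsto(f)\cup(\kappa_2-\kappa_1x_2,\dots,\kappa_n-\kappa_1x_n)^*\eta.\]
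Its value at $e_2$ is zero, since the map to $\Aff^{n-1}\setminus0$ then factors through $\Spec\bar k$. Its value at $-e_1$ is $(f)\cup\eta|_X$. It remains to show that this class is nonzero.

The pair $(\Aff^{n-1}_L,X)$ is the product of the pairs $(\Aff^1_L,\{a_i,\zeta\})$. By homotopy invariance, taking the product with the $i$-th pair shifts cohomology by one, through multiplication by a class $\sigma_i$ of degree $1$. Hence $H^*(\Aff^{n-1}_L,X)$ is the free $H^*(L)$-module on $\sigma_2\cdots\sigma_n$.

The Thom class is the product of the coboundaries of the classes $(x_i)$. On the $i$-th pair, the coboundary of $(x_i)$ restricts to $\pm(a_i/\zeta)\sigma_i=\pm(a_i)\sigma_i$. Thus the coboundary of $(f)\cup\eta|_X$ in $H^{2n-1}(\Aff^{n-1}_L,X)$ is
\[\pm(f)\cup(a_2)\cup\dots\cup(a_n)\cdot\sigma_2\cdots\sigma_n.\]
The symbol $(f)\cup(a_2)\cup\dots\cup(a_n)\in H^n(L)$ is nonzero, since its iterated residue along $f=0,a_2=0,\dots,a_n=0$ is $\pm1$.
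\end{proof}

\section{Failure of the sandwich classification for left Noetherian rings}
Here is the plan. Lemma \ref{nonzero} already gives a counterexample over the ring $\{a\in A\mid a(1)\in k\}$, and the task is to replace this ring by a left Noetherian one. We build a subring $T$ of an ultrapower of $A$ by repeatedly adjoining generic solutions of linear equations. All nonzero elements of $T$ will be monic, and left ideals of $T$ will be determined by their zero sets. Genericity bounds the number of components of these zero sets, which gives the chain condition. The ring $T$ is still large enough to contain a deformation of $g$. Finally we pass to a subring $k+J$, where $J$ is a left ideal of $T$.

Subrings of the form $k+J$ are a classical source of examples \cite{stafford85}. Limits of generic polynomials of growing degree are known in model theory \cite{koiran}.

\medskip
Fix $d\geq 2$. Let $L_0$ be the perfection of the rational function field over $\bar k$ in the variables $f,a_2,\dots,a_{d+1}$ and $\tau_{ji}$ $(j\geq 1,\ i\geq 0)$. Let $L_{p+1}$ be the perfection of a rational function field in countably infinitely many variables over $L_p$, and let $L=\bigcup_{p\geq 0}L_p$. Put
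\[B_p=\prod_{n=3}^{d+1}B^{(n)}(L_p),\qquad B=\prod_{n=3}^{d+1}B^{(n)}(L),\qquad A_p=A(B_p),\qquad A=A(B).\]
From now on $X=\Spec B$, so that $\dim X=d-1$. Purely transcendental and purely inseparable extensions of the ground field preserve irreducibility. So the components of a closed set defined over $L_p$ can be counted over $L_p$ or over $L$.

\begin{Definition}
An element $t\in\st\hat A(B)$ is \emph{monic} if almost all $t_\nu$ are monic. It has \emph{head} $j$ if for almost all $\nu$
\[t_\nu=\sum_{i=0}^{\nu}\tau_{ji}F^{-i}+(\text{terms of degree}<-\nu).\]
A $k$-subalgebra $S\subseteq\st A$ is \emph{tame} if for every matrix $M$ over $S$ there is a constant that bounds the number of irreducible components of $Z(M_\nu)$ for almost all $\nu$. A \emph{problem} over $S$ is a pair $(b,c)\in S^m\times S$, $m\geq1$, such that $b_m$ is monic and $Z(b_\nu)\subseteq Z(c_\nu)$ for almost all $\nu$.
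\end{Definition}

\begin{Lemma}\label{division}
Let $t_1,t_2,\ldots\in\st A$, where $t_j$ has head $j$. Then $k$ and all $t_j$ lie in a division subring $D$ of $\st\hat A(B)$ whose nonzero elements are monic.
\end{Lemma}
\begin{proof}
Let $P\subseteq L$ be the perfection of $k[\tau_{ji}]$, and put
\[D'=\bigcup_{0\neq u\in P}\hat A(P[1/u]).\]
A nonzero element of $D'$ becomes monic once its highest coefficient is inverted as well. So $D'$ is a division ring.

Choose representatives $t_{j,\nu}$ that have the displayed form for every $\nu$. Let $\varepsilon_\nu\colon P\to B$ be the $k$-algebra homomorphism sending $\tau_{ji}$ to the coefficient of $F^{-i}$ in $t_{j,\nu}$. For each nonzero $u\in P$ and all large $\nu$ we have $\varepsilon_\nu(u)=u$, which is a unit of $B$. For such $\nu$, the map $\varepsilon_\nu$ induces a ring homomorphism $\hat A(P[1/u])\to\hat A(B)$.

Together these maps define a ring homomorphism $D'\to\st\hat A(B)$. It preserves degrees and highest coefficients, and it sends $\sum_i\tau_{ji}F^{-i}$ to $t_j$. Let $D$ be its image.
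\end{proof}

The next lemma is the main step of the construction.

\begin{Lemma}\label{generic}
Let $S\subseteq\st A_p$ be tame and let $(b,c)\in S^m\times S$ be a problem. There is a row $r=(r_1,\dots,r_m)$ over $\st A_{p+1}$ with the following properties.
\begin{enumerate}[(1)]
\item $rb=c$, and $r_1,\dots,r_{m-1}$ have arbitrarily prescribed heads.
\item For almost all $\nu$ we have $r_\nu(z)\neq 0$ at every point $(x,z)$ whose coordinates are algebraic over $L_p$ and which satisfies $z\notin b_\nu(\Omega)$.
\item The ring $S'$ generated by $S$ and $r_1,\dots,r_m$ is tame.
\end{enumerate}
\end{Lemma}
\begin{proof}
We work with one $\nu$ at a time and omit the index. Lemma \ref{null} gives a row $r^0$ over $A_p$ with $r^0b=c$. For each $i<m$, Lemma \ref{ore} gives a row that annihilates $b$, has a monic entry $s$ in place $i$, and is zero outside the places $i$ and $m$. Since $s$ is invertible in $\hat A(B_p)$, every series can be approximated by elements of $A_ps$ up to terms of arbitrarily low degree. By adding left multiples of these rows to $r^0$, we arrange that $r^0_1,\dots,r^0_{m-1}$ have the prescribed terms in all degrees $\geq-\nu$.

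By Lemma \ref{image} there are finitely many rows $\rho_\alpha$ over $A_p$ with $\rho_\alpha b=0$ whose common zero set is $b(\Omega)$ at every $x$. After multiplying them on the left by a power of $F$, we may assume that all their entries have degree $<-2\nu$. Put
\[r=r^0+\sum_\alpha\sum_{e=0}^{\nu}\lambda_{\alpha e}F^e\rho_\alpha,\]
where the $\lambda_{\alpha e}$ are distinct variables of $L_{p+1}$ over $L_p$. Then (1) holds, and (2) follows from
\begin{equation}\label{linear}
r(z)=r^0(z)+\sum_{\alpha,e}\lambda_{\alpha e}\,\rho_\alpha(z)^{q^e}.
\end{equation}

To prove (3), let $M$ be a matrix over $S'$. Its entries are sums of products of the $r_i$ and elements of $S$. Introduce a new unknown for each intermediate result in the evaluation of $M$. This gives an integer $l$ and a matrix $M'$ over $S$, both independent of $\nu$, such that $Z(M)$ is the image under a coordinate projection of the set $Z'$ defined by
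\begin{equation}\label{system}
M'(w,z_1,\dots,z_l,y_1,\dots,y_l)=0,\qquad r(z_i)=y_i\quad(1\leq i\leq l).
\end{equation}
Here $w$ is a tuple, $z_i\in\Omega^m$ and $y_i\in\Omega$. We may assume that $\nu\geq l$.

Now regard the $\lambda_{\alpha e}$ as coordinates of an affine space $\Aff^N$ over $L_p$. Then \eqref{system} defines a closed set $\mathcal I$ over $L_p$, and $Z'$, taken over $L_p(\lambda_{\alpha e})$, is the generic fibre of $\mathcal I\to\Aff^N$. So it suffices to bound the number of components of $\mathcal I$ independently of $\nu$.

For $\kappa\in k^l$ write $\kappa z=\sum\kappa_iz_i$ and $\kappa y=\sum\kappa_iy_i$. Let $V$ be a subspace of $k^l$. Choose a basis $\kappa^1,\dots,\kappa^l$ of $k^l$ whose first $v$ members form a basis of $V$. With additional unknowns $u_1,\dots,u_v$, let $Z_V$ be defined by
\[M'(w,z,y)=0,\qquad \kappa^iz=b(u_i),\quad\kappa^iy=c(u_i)\qquad(i\leq v).\]
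This is the zero set of a matrix over $S$, so it has boundedly many components. Let $Z_V^\circ$ be the subset on which $\kappa z\notin b(\Omega)$ for all $\kappa\notin V$. It is open, by the choice of the $\rho_\alpha$. Let $\mathcal I_V\subseteq Z_V^\circ\times\Aff^N$ be defined by
\begin{equation}\label{rest}
r(\kappa^iz)=\kappa^iy\qquad(v<i\leq l).
\end{equation}
Since $rb=c$ for every value of $\lambda$, the same equations for $i\leq v$ hold automatically. So $\mathcal I_V$ projects into $\mathcal I$. Conversely, a point of $\mathcal I$ lies in the image of $\mathcal I_V$ for $V=\{\kappa\mid\kappa z\in b(\Omega)\}$.

By \eqref{linear}, the equations \eqref{rest} are affine-linear in $\lambda$. Their coefficient matrix is $\big(\rho_\alpha(\kappa^iz)^{q^e}\big)$, with rows indexed by $i>v$ and columns by $(\alpha,e)$. At every point of $Z_V^\circ$, the vectors $(\rho_\alpha(\kappa^iz))_\alpha$ with $i>v$ are linearly independent over $k$. Choose an $\Omega$-linear form that is injective on their $k$-span, which is a finite set. It sends them to $k$-independent elements $\pi_i\in\Omega$. The Moore matrix $(\pi_i^{q^e})_{i>v,\ 0\leq e<l-v}$ is invertible, and its columns are linear combinations of the columns of the coefficient matrix. So the coefficient matrix has rank $l-v$ everywhere on $Z_V^\circ$.

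Hence $\mathcal I_V\to Z_V^\circ$ is a Zariski locally trivial bundle of affine spaces, and $\mathcal I_V$ has at most as many components as $Z_V$. Because $k$ is finite, there are only finitely many subspaces $V$. This gives the required bound.
\end{proof}

Let $S_0=A_0$, embedded by constant sequences. This ring is countable and tame. Define countable tame rings $S_p\subseteq\st A_p$ inductively: $S_{p+1}$ is the ring $S'$ obtained from Lemma \ref{generic} for some problem over $S_p$, where the heads are taken in turn from the list $1,2,3,\dots$. Each $S_p$ has countably many problems. By the usual bookkeeping we arrange that every problem over $S=\bigcup S_p$ is treated infinitely often.

Let $t_1,t_2,\dots$ be the entries $r_i$ with $i<m$ produced in this process, so that $t_j$ has head $j$. Let $D$ be given by Lemma \ref{division}.

\begin{Definition}
Put
\[T=S\cap D,\qquad J=\{t\in T\mid t_\nu(1)=0\text{ for almost all }\nu\},\qquad R=k\oplus J.\]
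\end{Definition}
The ring $T$ is a tame domain whose nonzero elements are monic, and $J$ is a left ideal of $T$. Hence $R$ is a domain and $J$ is an ideal of $R$.

\begin{Lemma}\label{T}
\begin{enumerate}[(1)]
\item Let $0\neq b\in T^m$ and $c\in T$. If $Z(b_\nu)\subseteq Z(c_\nu)$ for almost all $\nu$, then $c\in\sum Tb_i$.
\item For every $\rho\in A_0$ and every finite set $V\subseteq B_0$ there is a $t\in T$ such that $t_\nu$ and $\rho$ agree on $V$ for almost all $\nu$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We may assume $b_m\neq 0$. Then $(b,c)$ is a problem, so a solution $r$ was adjoined to $S$. Its entries $r_i$ with $i<m$ lie in $D$. Hence so does $r_m=(c-\sum_{i<m}r_ib_i)b_m^{-1}$.

(2) If $\beta\in A_0$ is monic and $v\in B_0$, then $(F-\beta(v)^{q-1})\beta$ is monic and vanishes at $v$ and at all zeros of $\beta$. By induction there is a monic $\beta\in A_0$ vanishing on $V$. The problem $((1,\beta)^t,\rho)$ gives $r_1+r_2\beta=\rho$ with $r_1\in T$. Take $t=r_1$.
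\end{proof}

Suppose that a closed set $Z$ of dimension $<d$ has $n_e$ irreducible components of dimension $e$. Define the ordinal
\[o(Z)=\omega^{d-1}n_{d-1}+\dots+\omega n_1+n_0<\omega^d,\qquad\text{and put}\quad|o(Z)|=\sum n_e.\]
If $Z'\subsetneq Z$, then $o(Z')<o(Z)$. Indeed, in the largest dimension in which the two sets of components differ, every component of $Z'$ is a component of $Z$.

For a nonzero left ideal $I=\sum_{i=1}^m Tb_i$ put $Z_\nu(I)=Z(b_\nu)$. Two choices of generators give the same set for almost all $\nu$. Since $I$ contains a monic element, $Z_\nu(I)$ has finite fibres over $X$, and so it has dimension $<d$. By tameness, $o(Z_\nu(I))$ takes one and the same value for almost all $\nu$. We denote this value by $o(I)$.

\begin{Lemma}\label{Tnoeth}
The ring $T$ is left Noetherian, and $0\neq I\subsetneq I'$ implies $o(I')<o(I)$. Moreover $J\neq 0$, and $Z_\nu(J)=X\times k$ for almost all $\nu$.
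\end{Lemma}
\begin{proof}
For finitely generated $0\neq I\subsetneq I'$, Lemma \ref{T}(1) gives $Z_\nu(I')\subsetneq Z_\nu(I)$ for almost all $\nu$. Hence $o(I')<o(I)$. So the finitely generated left ideals satisfy the ascending chain condition, and $T$ is left Noetherian.

Each treatment of the problem $((1,F-1)^t,0)$ produces a nonzero element $r_1=-r_2(F-1)$ of $J$. Choose $p$ such that $S_p$ contains a finite set of generators of $J$ and this problem is treated in passing to $S_{p+1}$. For almost all $\nu$, the element $r_{1,\nu}$ vanishes on $Z_\nu(J)$, and $Z_\nu(J)\supseteq X\times k$.

Suppose that this inclusion is strict. Since $Z_\nu(J)$ is defined over $L_p$, it has a point $(x,w)$ with $w\notin k$ and with coordinates algebraic over $L_p$. The vector $(w,0)^t$ is not of the form $(u,u^q-u)^t$. So $r_{1,\nu}(w)\neq 0$ by Lemma \ref{generic}(2), a contradiction.
\end{proof}

\begin{Lemma}\label{Rnoeth}
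The ring $R$ is left Noetherian and has left Krull dimension at most $d$.
\end{Lemma}
\begin{proof}
Let $I=\sum_{i=1}^mRb_i$ be a nonzero left ideal of $R$. Then $JI=\sum Jb_i$ is a nonzero left ideal of $T$, and the $b_i$ span $I/JI$ over $k$. By Lemma \ref{Tnoeth}, for almost all $\nu$,
\[Z_\nu(JI)=\{(x,w)\mid b_{i,\nu}(w)\in k\text{ for all }i\}.\]
So every $k$-linear combination of the $b_{i,\nu}$ is constant, with value in $k$, on each component of this set. By Lemma \ref{T}(1), a combination that vanishes on the whole set for almost all $\nu$ belongs to $JI$. There are only finitely many combinations, and therefore $\dim_kI/JI\leq|o(JI)|$.

The pairs $(\alpha,i)$ with $\alpha<\omega^d$ and $0\leq i\leq|\alpha|$, ordered lexicographically, form a well-ordered set of type $\omega^d$. Let $\mu(I)<\omega^d$ be the position of the pair
\[\big(o(JI),\ |o(JI)|-\dim_kI/JI\big).\]
Let $I\subsetneq I'$ be nonzero and finitely generated. Either $JI\subsetneq JI'$ and the first entry drops, or $JI=JI'$ and the second entry drops. Thus $\mu(I')<\mu(I)$, and $R$ is left Noetherian.

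We claim that if $0\neq I\subseteq I'$ and the coefficients of $\omega^j$ in $\mu(I)$ and $\mu(I')$ agree for all $j\geq e$, then $I'/I$ has Krull dimension at most $e-1$. For $e=0$ this says that $I=I'$. For $e>0$, consider a descending chain of left ideals between $I'$ and $I$. Along it the coefficient of $\omega^{e-1}$ is nondecreasing and bounded, hence eventually constant. By induction, all but finitely many factors of the chain have Krull dimension at most $e-2$. This proves the claim.

Taking $e=d$, we see that $R/I$ has Krull dimension at most $d-1$ for every nonzero left ideal $I$. So $R$ has Krull dimension at most $d$.
\end{proof}

\begin{Theorem}\label{main}
Let $k$ be a finite field and $d\geq 2$. The $k$-algebra $R$ is a left Noetherian domain of left Krull dimension $d$, with the following properties.
\begin{enumerate}[(1)]
\item If $3\leq n\leq d+1$, then $E_n(R)$ is not normal in $GL_n(R)$. Moreover, there is a subgroup $H$ with $E_n(R,J)\subseteq H\subseteq GL_n(R,J)$ that is not normalized by $E_n(R)$.
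\item If $n\geq d+2$, then $E_n(R)$ is normal in $GL_n(R)$ and \eqref{sct} holds.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $3\leq n\leq d+1$. We apply the invariant $\varphi$ of section 4 through the projection $B\to B^{(n)}(L)$. The matrix $g$ of \eqref{g} can be chosen over $L_0$. Extend it by the identity on the other factors of $B_0$, and write
\[g=t_{i_Nj_N}(\rho_N)\cdots t_{i_1j_1}(\rho_1),\qquad\rho_s\in A_0.\]
Let $V\subseteq B_0$ be the finite set of all coordinates of the vectors $t_{i_sj_s}(\rho_s)\cdots t_{i_1j_1}(\rho_1)(\kappa)$, where $0\leq s\leq N$ and $\kappa\in k^n$. By Lemma \ref{T}(2), choose $r_s\in T$ agreeing with $\rho_s$ on $V$. Put
\[g'=t_{i_Nj_N}(r_N)\cdots t_{i_1j_1}(r_1)\in E_n(T).\]
For almost all $\nu$, the corresponding product with entries $\rho_s+t(r_{s,\nu}-\rho_s)$ moves each $\kappa\in k^n$ through the same intermediate vectors as $g$ does. So it fixes $\kappa$. By Lemmas \ref{phi}(2) and \ref{nonzero},
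\[\varphi(g'_\nu)=\varphi(g)\neq 0\qquad\text{for almost all }\nu.\]
Since $g'_\nu$ and its inverse fix $e_1,\dots,e_n$, the entries of $g'-1$ and of $g'^{-1}-1$ lie in $J$. Thus $g'\in GL_n(R,J)$. Let $H$ be generated by $E_n(R,J)$ and $g'$.

Because $R=k\oplus J$, the group $E_n(R,J)$ is generated by the $SL_n(k)$-conjugates of the $t_{ij}(a)$ with $a\in J$, and $E_n(R)=E_n(R,J)\rtimes SL_n(k)$. Every $\gamma\in H$ is a finite word in $g'$ and these conjugates. By Lemma \ref{phi}(1) and (2), it follows that $\varphi(\gamma_\nu)\in\Z\varphi(g)$ for almost all $\nu$. By Lemma \ref{phi}(3) there is an $\epsilon\in SL_n(k)$ with $\epsilon^*\varphi(g)\notin\Z\varphi(g)$. Hence
\[\epsilon^{-1}g'\epsilon\notin H,\]
and $H$ is not normalized by $E_n(R)$.

If $E_n(R)$ were normal, then $[\epsilon^{-1},g']$ would lie in $E_n(R)\cap GL_n(R,J)=E_n(R,J)$. This would give $\epsilon^{-1}g'\epsilon\in H$. So (1) is proved.

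By Lemma \ref{Rnoeth}, statement (2) follows from the theorems of Bass and Stafford quoted in the introduction. If the Krull dimension of $R$ were less than $d$, the same theorems would contradict (1) for $n=d+1$.
\end{proof}

\begin{Remark}
Without the chain condition the example is explicit. In the notation of section 4, let $R_0=\{a\in A\mid a(1)\in k\}$. The argument just given shows that the matrix $g\in GL_n(R_0)$ of \eqref{g} does not normalize $E_n(R_0)$.
\end{Remark}

For unitary groups we use the notation of \cite{bak-vavilov,preusser}.

\begin{Corollary}
For every $n\geq 3$ there is a form ring $(R',\Lambda)$, with $R'$ the product of a left Noetherian domain and a right Noetherian domain, such that $EU_{2n}(R',\Lambda)$ is not normal in $U_{2n}(R',\Lambda)$ and the sandwich classification fails in $U_{2n}(R',\Lambda)$.
\end{Corollary}
\begin{proof}
Take $d=2n-1$ and $R'=R\times R^{op}$, with the exchange involution, symmetry $1$ and $\Lambda=\{(a,-a)\mid a\in R\}$. Projection to the first factor identifies $U_{2n}(R',\Lambda)$ with $GL_{2n}(R)$ and form ideals with ideals of $R$. It also identifies the corresponding elementary and congruence subgroups. Now apply Theorem \ref{main}.
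\end{proof}

\section{Algebras over infinite fields}
The following theorem shows that the ground field in Theorem \ref{main} has to be finite. It is a version of Golubchik's theorem \cite{golubchik95}. We include a proof to make clear that a chain condition on one side suffices.

\begin{Theorem}\label{infinite}
Let $R$ be an algebra over an infinite field $K$, and suppose that $R$ is a directed union of left Noetherian subrings. Then $E=E_n(R)$ is normal in $GL_n(R)$ for all $n\geq 3$.
\end{Theorem}
\begin{proof}
Let $\lambda$ be a central variable and $\mathcal S=1+\lambda R[\lambda]$. We use two facts.
\begin{enumerate}[(a)]
\item If a polynomial with coefficients in a $K$-space takes values in a subspace for infinitely many $\lambda\in K$, then all its coefficients lie in that subspace.
\item For $s\in\mathcal S$ and $a\in R[\lambda]$ there are $s'\in\mathcal S$ and $a'\in R[\lambda]$ with $s'a=a's$. Necessarily $a'(0)=a(0)$.
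\end{enumerate}
Fact (a) follows from Vandermonde's determinant. For (b) we may assume that $R$ is left Noetherian. For large $e$, both $\lambda^{-e}a$ and $\lambda^{-e}s$ are polynomials in $\lambda^{-1}$, and the second is monic. So $R[\lambda^{-1}]/R[\lambda^{-1}]\lambda^{-e}s$ is a Noetherian $R$-module, and the class of $\lambda^{-e}a$ is killed by a monic polynomial in $\lambda^{-1}$. This gives $s'a=a's$ with $s'\in\mathcal S$ and $a'\in R[\lambda^{\pm1}]$. Since $s$ is invertible in $R[[\lambda]]$, we have $a'\in R[\lambda]$.

\medskip\noindent\underline{step 1} For a column $v$, let $M_v$ be the left module generated by the rows that annihilate both $v$ and some column of a matrix in $E$. For every ideal $I$ we have
\begin{equation}\label{transv}
1+vaw\in E_n(R,I)\qquad(a\in I,\ w\in M_v).
\end{equation}
This is Suslin's observation. By additivity in $w$ and conjugation we may assume $w_i=0$. With $v'=v-e_iv_i$ we then have
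\[1+vaw=[1+v'ae_i^t,\,1+e_iw]\,(1+e_iv_iaw).\]

Next let $wv=w'v=0$, $w_i=0$ and $j\neq i$. We claim that $w_jw'\in M_v$. By (b), write $s'w_j=a'(1-\lambda w'_j)$. The row $s'w+\lambda a'w'$ annihilates $v$ and $e_i-e_j\lambda w'_i$, so it lies in $M_v$ for all $\lambda\in K$. Its coefficient of $\lambda$ is $w_jw'$ plus a left multiple of $w\in M_v$. The claim follows from (a).

\medskip\noindent\underline{step 2} We show that $1+N$ normalizes $E$ whenever $N^2=0$. Fix a maximal ideal $\mm$. Call $\gamma\in GL_n(R)$ \emph{continuous} if for every ideal $I\not\subseteq\mm$ there is an ideal $I'\not\subseteq\mm$ with $\gamma E_n(R,I')\gamma^{-1}\subseteq E_n(R,I)$. Products of continuous matrices are continuous.

Let $\gamma=1+\lambda N$. The $i$-th entry of $\gamma e_i$ lies in $\mathcal S$. By (b), this column is annihilated by a row supported in two places, one of whose entries is an element $s_i\in\mathcal S$. By (a), for all but finitely many $\lambda\in K$ none of the $s_i(\lambda)$ lies in $\mm$.

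For such $\lambda$, step 1 gives $s_i(\lambda)R\,e_j^t\gamma^{-1}\subseteq M_{\gamma e_i}$ for all $j\neq i$. Let $I\not\subseteq\mm$ and $I_1=\bigcap_iIs_i(\lambda)R$. Then $I_1\not\subseteq\mm$, since $\mm$ is prime, and $\gamma E_n(I_1)\gamma^{-1}\subseteq E_n(R,I)$ by \eqref{transv}. The inclusion $E_n(R,I_1^2)\subseteq E_n(I_1)$ holds over every ring for $n\geq 3$ \cite{vaserstein}. So $\gamma$ is continuous.

It follows that $1+N=(1+\lambda N)(1+(1-\lambda)N)$ is continuous. Hence the additive group of all $a$ with $(1+N)t_{ij}(a)(1+N)^{-1}\in E$ contains an ideal not contained in $\mm$. Since $\mm$ is arbitrary, this group is $R$.

\medskip\noindent\underline{step 3} Let $g\in GL_n(R)$ and $E'=gEg^{-1}$. By step 2, $E$ and $E'$ normalize each other. So $Q=E\cap E'$ is normal in $E$ and contains $[E,E']$. The set $I=\{a\mid t_{ij}(a)\in Q\}$ is an ideal independent of $i,j$. It suffices to prove $I=R$, since then $E\subseteq gEg^{-1}$ for every $g$. Suppose that $I$ lies in a maximal ideal $\mm$.

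Modulo $\mm$, the matrix $ge_1e_2^tg^{-1}$ is nonzero and has square zero, so it is not central. Therefore some $E$-conjugate $N$ of it has an off-diagonal entry outside $\mm$. After conjugating by a signed permutation matrix, and by $t_{13}(1)$ if necessary, we may assume that $N_{21},N_{23}\notin\mm$. The matrix $\gamma=1+\lambda N$ lies in $E'$ for all $\lambda\in K$.

By (b), write $s'N_{21}=a'(1+\lambda N_{11})$. The row $w=(-\lambda a',s',0,\dots,0)$ annihilates $\gamma e_1$ and $e_3$. Put $\rho=w\gamma$, so that $\rho_1=0$. The coefficients of $\lambda$ in $w_1$ and $\rho_3$ are $-N_{21}$ and $N_{23}$. By (a) we can fix $\lambda\in K$ with $w_1,\rho_3\notin\mm$.

For $r\in R$, the matrices $\sigma=1+e_1r\rho$ and $\tau=1+e_3w$ lie in $E$. The matrix $\gamma\sigma\gamma^{-1}=1+\gamma e_1rw$ commutes with $\tau$ and is congruent to $\sigma$ modulo $Q$. Hence $\pi=[\sigma,\tau]\in Q$. Both $\sigma$ and $\tau$ fix the row $e_2^t$. On $e_1R+e_3R$ they act as $t_{13}(\alpha)$ and $t_{31}(w_1)$, where $\alpha=r\rho_3$. Therefore
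\[[\pi,t_{32}(1)]=1+(\pi e_3-e_3)e_2^t=1-(e_1\alpha+e_3)\,w_1\alpha\,e_2^t\in Q.\]
Conjugation by $t_{13}(-\alpha)$ gives $t_{32}(-w_1r\rho_3)\in Q$. Thus $w_1R\rho_3\subseteq\mm$, which is impossible because $\mm$ is prime.
\end{proof}

\begin{Corollary}\label{dichotomy}
Let $K$ be a field and $n\geq 3$. Then $E_n(R)$ is normal in $GL_n(R)$ for every left Noetherian $K$-algebra $R$ if and only if $K$ is infinite.
\end{Corollary}
\begin{proof}
Combine Theorem \ref{infinite} with Theorem \ref{main} for $d=n-1$.
\end{proof}

\begin{Remark}
Normality of the elementary subgroup does not descend along algebraic extensions of the ground field. Let $R$ be the ring of Theorem \ref{main}. Then $R\otimes_k\bar k$ is the directed union of the left Noetherian rings $R\otimes_kk'$ with $k'/k$ finite. By Theorem \ref{infinite}, $E_n(R\otimes_k\bar k)$ is normal for all $n\geq 3$, although $E_n(R)$ is not normal for $3\leq n\leq d+1$.
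\end{Remark}

\end{document}
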